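# The optimal constant in Lyapunov bounds for Poisson's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glynn, Lin and Liu bound the solution of Poisson's equation for a Harris chain by Lyapunov functions plus multiples of $m/\lambda$, where $P^m(x,\cdot)\ge\lambda\varphi$ on the drift set $C$. We remove this minorization hypothesis and replace $m/\lambda$ by a constant $\kappa\le m/\lambda$, the condition number of the chain watched on $C$. In our two-sided bound, $\kappa$ is the best constant for every individual chain and every $C$, and its finiteness is necessary as well as sufficient. We give an exact formula for $\kappa$ in terms of pairs of stopping times, and a bound for it from a local Poincaré inequality. For a family of uniformly ergodic chains our bound has the correct order $n$, while the earlier bounding interval has length at least $n^3/2$ for every choice of its data.

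## 1. Setting and previous results

Let $(X_n)$ be a Markov chain on a countably generated measurable space $S$, with kernel $P$ and a stationary distribution $\pi$. All functions are measurable and real-valued. Poisson's equation for $f$ is $g-Pg=f-\pi f$.

Glynn, Lin and Liu [5] assume that $f,v_1,v_2\ge0$, that $b_1,b_2,\lambda>0$, and that

- (i) $Pv_1\le v_1-f+b_11_C$;
- (ii) $Pv_2\le v_2-1+b_21_C$;
- (iii) $P^m(x,\cdot)\ge\lambda\varphi$ for all $x\in C$, where $m\ge1$ and $\varphi$ is a probability measure.

They use a regeneration time $\tau$ with $X_\tau\sim\varphi$. Their main result [5, Theorems 2.1 and 2.2] is that $g^*(x)=E_x\sum_{j<\tau}(f(X_j)-\pi f)$ solves Poisson's equation and satisfies

$$-b_1\Big(v_2+\frac{b_2m}{\lambda}\Big)\le g^*\le v_1+\frac{b_1m}{\lambda}.\tag{1}$$

To my knowledge, (1) is the best explicit bound known for general Harris chains. The related results are as follows.

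- Existence of solutions for Harris chains goes back to Neveu [14]. Glynn and Meyn [6] proved a Lyapunov bound with an unspecified constant.
- Glynn and Ormoneit [7] gave an explicit bound for uniformly ergodic chains.
- For $m=1$, Hervé and Ledoux [8] gave an explicit bound with the factor $1+(b_1/\lambda-\varphi v_1)^+$. See [5] for a comparison with (1).
- Masuyama [13] proved an analogue of (1) for continuous-time processes with an atom.
- Under different hypotheses, [12] gives numerical bounds on countable spaces, and [9] treats Wasserstein contractive chains.

## 2. Results

Fix a measurable set $C$. Put $T=\inf\{n\ge0:X_n\in C\}$ and $T^+=\inf\{n\ge1:X_n\in C\}$. Throughout we assume that

$$P_x(T<\infty)=1\quad\text{for all }x\in S.$$

This follows from (ii), which gives $E_xT\le v_2(x)$. It implies that $C$ is visited infinitely often.

Stopping times may be randomized: they refer to any filtration for which $X$ is Markov with kernel $P$. Write $N_\sigma=\sum_{j<\sigma}1_C(X_j)$. If $E_xN_\sigma<\infty$, then $\sigma<\infty$ almost surely.

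The chain watched on $C$ has kernel $Q(x,\cdot)=P_x(X_{T^+}\in\cdot)$, $x\in C$. With $\operatorname{osc}u=\sup u-\inf u$, define

$$\kappa=\inf\{K\ge0:\ \operatorname{osc}u\le K\operatorname{osc}(u-Qu)\text{ for all bounded }u:C\to\mathbb R\}\in[0,\infty].$$

For finite irreducible $Q$, this is Seneta's condition number [18], the ergodicity coefficient of the group inverse of $I-Q$.

For a function $h$ of arbitrary sign, write $\mathsf L(h,v,b)$ for the statement

$$v\ge0,\qquad b\ge0,\qquad Pv\le v-h+b1_C.$$

Call $h$ *admissible* if $\mathsf L(|h|,V,\beta)$ holds for some $V$ and $\beta$. This condition is qualitative: $V$ and $\beta$ do not enter our final bounds. Admissible functions are $\pi$-integrable by Lemma 6.

**Theorem 1 (the optimal bound).** Suppose $\kappa<\infty$, and let $h$ be admissible with $\pi h=0$.

(a) There is a function $g$, unique up to an additive constant, such that

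$$g(x)=E_x\sum_{j<\sigma}h(X_j)+E_xg(X_\sigma)\quad\text{whenever }E_xN_\sigma<\infty,\tag{2}$$

with both terms integrable. Taking $\sigma=1$ gives $g-Pg=h$. We call $g$ the *canonical solution*.

(b) If $\mathsf L(h,v,b)$ and $\mathsf L(-h,w,b')$ hold, then

$$g(x)-g(y)\le v(x)+w(y)+\kappa\,(b+b')\qquad(x,y\in S).\tag{3}$$

(c) Conversely, without assuming $\kappa<\infty$, let $0\le K<\infty$. Suppose that for all $h,v,w,b,b'$ as above, some solution of $g-Pg=h$ satisfies (3) with $K$ in place of $\kappa$. Then $\kappa\le K$.

Thus the best constant for unbounded forcing functions on $S$ equals the best constant for bounded forcing functions supported on $C$. The Lyapunov functions need not be bounded on $C$ or $\pi$-integrable, and the chain may be periodic.

**Corollary 2.** Assume (i), (ii) and $\kappa<\infty$. The canonical solution for $h=f-\pi f$ satisfies

$$g(x)-g(y)\le v_1(x)+(\pi f)\,v_2(y)+\kappa\,\big[b_1+(\pi f)(b_2-1)\big].\tag{4}$$

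In particular, for a suitable choice of the additive constant,

$$-b_1(v_2+b_2\kappa)\le g\le v_1.\tag{5}$$

For each such chain and set $C$, if (4) holds with $K\ge0$ in place of $\kappa$ for all data satisfying (i) and (ii), then $K\ge\kappa/3$.

The next two results bound $\kappa$ without knowledge of $Q$. The *overlap* of two probability measures $\mu,\mu'$ is $(\mu\wedge\mu')(S)$. For $\ell\ge0$ and $\lambda\in(0,1]$, say that $\mathsf O(\ell,\lambda)$ holds if for each pair $x,y\in C$ there are stopping times $\sigma,\sigma'$, which may depend on the pair, such that

- $E_xN_\sigma\le\ell$ and $E_yN_{\sigma'}\le\ell$;
- $P_x(X_\sigma\in\cdot)$ and $P_y(X_{\sigma'}\in\cdot)$ have overlap at least $\lambda$.

**Theorem 3 (a formula for $\kappa$).** If $\mathsf O(\ell,\lambda)$ holds, then $\kappa\le\ell/\lambda$. If $\kappa<\infty$, then $\mathsf O(\kappa,1)$ holds, and therefore

$$\kappa=\min\{\ell/\lambda:\ \mathsf O(\ell,\lambda)\text{ holds}\}.$$

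Taking $\sigma=\sigma'=m$ shows that **(iii) implies $\kappa\le m/\lambda$**. So the interval in (5) is always shorter than the interval in (1), by at least $b_1m/\lambda$. Theorem 3 also has the following consequences.

- The bound $\kappa\le m/\lambda$ needs only pairwise overlap $\lambda$ of the measures $P^m(x,\cdot)$, $x\in C$. This is the pseudo-small condition of [16].
- In that bound, $m$ can be replaced by $\sup_{x\in C}\sum_{j<m}P^j(x,C)$.
- If $(a_k)$ is a probability distribution and $\sum_ka_kP^k(x,\cdot)\ge\lambda\varphi$ on $C$, then $\kappa\le\lambda^{-1}\sum_kka_k$.

Let $\nu=\pi(\cdot\mid C)$. The following criterion requires no overlap estimate and no reversibility.

**Proposition 4.** Suppose that $\gamma>0$ and, for all bounded $u$,

$$\gamma\operatorname{Var}_\nu(u)\le\tfrac12\iint_{C\times C}(u(x)-u(y))^2\,\nu(dx)P(x,dy).$$

Suppose also that there are $m\ge0$, $\eta>0$ and $M<\infty$ such that, for each $x\in C$, we have $P^m(x,\cdot)\ge\eta\mu_x$ for some probability measure $\mu_x\le M\nu$. Then

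$$\kappa\le\frac m\eta+\frac{1+\frac12\log M}{\gamma}.$$

Finally, we improve both sides of (1) in the normalization of [5], and identify the best constant in its upper bound.

**Theorem 5.** Under (i)–(iii), $g^*=g-\varphi g$, where $g$ is the canonical solution, and

$$-(\pi f)\Big(v_2-\varphi v_2+\frac{b_2m}\lambda\Big)\le g^*\le v_1-\varphi v_1+(b_1-\pi f)\frac m\lambda.\tag{6}$$

Write $g_f^*$ to show the dependence on $f$. For each $x$, the least $\theta$ such that $g_f^*(x)\le v_1(x)+b_1\theta$ for all $(f,v_1,b_1)$ satisfying (i) is

$$\theta(x)=\sup_{A\subset C}g^*_{1_A}(x).$$

**What is new.** The main new results are Theorem 1 and Corollary 2, together with the exact constant in Theorem 5 and the separation in Section 7.1.

The tools have classical sources. Positive parts of signed measures are used as in the filling scheme of Chacon–Ornstein and Rost [3, 17]. The identity for occupation measures of stopping times is Pitman's [15]. The stopping rule in Theorem 3 is a "local rule" in the sense of Lovász and Winkler [11]. For $C=S$ that theorem belongs to the circle of ideas in [1, 11], and I do not claim that case as new. Combining drift with a local Poincaré inequality is an idea used for spectral gaps in [2]. For $m=1$, the correction $-\varphi v_1$ appears in [8].

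## 3. Three lemmas

For $x\in C$, put $\hat h(x)=E_x\sum_{j<T^+}h(X_j)$. We use Kac's formula [4, §3.6]: $\pi(C)>0$, $\nu Q=\nu$, and $\pi h=\pi(C)\,\nu\hat h$ for $h\ge0$.

**Lemma 6 (comparison).** Assume $\mathsf L(h,v,b)$.

(a) $\mathsf L(h1_{\{v\le n\}},v\wedge n,b)$ holds for every $n\ge0$. If $h\ge0$, then $\pi h\le b\pi(C)$.

(b) If $h$ is admissible and $E_xN_\sigma<\infty$, then $E_x\sum_{j<\sigma}|h(X_j)|<\infty$ and

$$E_x\sum_{j<\sigma}h(X_j)+E_xv(X_\sigma)\le v(x)+bE_xN_\sigma.$$

In particular, $Qv\le v-\hat h+b$ on $C$.

*Proof.* (a) On $\{v\le n\}$ use $P(v\wedge n)\le Pv$. On $\{v>n\}$ use $P(v\wedge n)\le n$. If $h\ge0$, integrate the truncated inequality against $\pi$, cancel $\pi(v\wedge n)$, and let $n\to\infty$.

(b) First let $h\ge0$. The process $v(X_n)+\sum_{j<n}(h-b1_C)(X_j)$ is a supermartingale. Stop it at $\sigma\wedge n$ and let $n\to\infty$, using monotone convergence for the sums and Fatou's lemma for $v$.

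For general admissible $h$, this case applied to $|h|$ gives integrability of each $h(X_j)$ and of $\sum_{j<\sigma}|h(X_j)|$. The same argument then works with dominated convergence for the sum of $h$. For the last claim take $\sigma=T^+$, for which $N_\sigma=1$ when $x\in C$. ∎

The next lemma is the key step. It applies a drift inequality to the positive part of a signed measure.

**Lemma 7 (positive parts).** Let $R$ be a Markov kernel, $\psi$ a probability measure, and $D$ a finite signed measure with $D-DR=\delta_x-\psi$. Then

$$D^+\le\delta_x+D^+R.$$

If $V\ge0$, $RV\le V-F$ and $F^-\in L^1(D^+)$, then $F\in L^1(D^+)$ and $D^+F\le V(x)$.

*Proof.* The nonnegative measure $\delta_x+D^+R$ dominates $D$, so it dominates $D^+$.

Put $V_n=V\wedge n$. As in Lemma 6(a), $F1_{\{V\le n\}}\le V_n-RV_n$. Since $V_n$ is bounded and nonnegative,

$$D^+(F1_{\{V\le n\}})\le(D^+-D^+R)V_n\le V_n(x)\le V(x).$$

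Let $n\to\infty$, applying monotone convergence to $F^+$ and $F^-$ separately. ∎

**Lemma 8 (bounded forcing on $C$).** Suppose $\kappa<\infty$. For each bounded $r$ on $C$ there is a bounded $u_r$, unique up to a constant, with $u_r-Qu_r=r-\nu r$. For $x,y\in C$ there is a finite signed measure $D_{xy}$ on $C$ with $D_{xy}r=u_r(x)-u_r(y)$ for all bounded $r$. It satisfies

$$D_{xy}-D_{xy}Q=\delta_x-\delta_y,\qquad D_{xy}^-=D_{yx}^+,\qquad D_{xy}^+(C)\le\kappa.\tag{7}$$

*Proof.* Bounded functions modulo constants form a Banach space with norm $\operatorname{osc}$, and $Q$ has norm at most $1$ on it. For $0<s<1$ put $U_s=\sum_{n\ge0}s^nQ^nr$. Then

$$U_s-QU_s=r-(1-s)QU_s.$$

If $\kappa(1-s)\le\frac12$, the definition of $\kappa$ gives $\operatorname{osc}U_s\le2\kappa\operatorname{osc}r$. For two such values $s,t$, it then gives

$$\operatorname{osc}(U_s-U_t)\le2\kappa^2(2-s-t)\operatorname{osc}r.\tag{8}$$

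So $U_s$ converges modulo constants as $s\uparrow1$, to a function $u_r$ such that $u_r-Qu_r-r$ is constant. Since $\nu Q=\nu$, the constant is $-\nu r$. Uniqueness follows from $\kappa<\infty$.

The difference $U_s(x)-U_s(y)$ is the integral of $r$ against the finite signed measure $\sum_ns^n(\delta_x-\delta_y)Q^n$. By (8), these measures converge in total variation. Call the limit $D_{xy}$.

The first identity in (7) holds because $u_{r-Qr}=r$ modulo constants. The second holds because $D_{yx}=-D_{xy}$. Finally, $D_{xy}(A)\le\operatorname{osc}u_{1_A}\le\kappa$ for all $A\subset C$. ∎

## 4. Proofs of Theorem 3 and Proposition 4

Let $u$ be bounded on $C$, and put $r=u-Qu$. Since $\nu r=0$, we have $\inf r\le0\le\sup r$. Extend $u$ to $S$ by $u(x)=E_xu(X_T)$. The extension has the same oscillation and satisfies $u-Pu=r1_C$.

Suppose $E_xN_\sigma\le\ell$ and $E_yN_{\sigma'}\le\ell$. Optional stopping gives $u(x)\le E_xu(X_\sigma)+\ell\sup r$ and $u(y)\ge E_yu(X_{\sigma'})+\ell\inf r$. Hence

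$$u(x)-u(y)\le\ell\operatorname{osc}r+E_xu(X_\sigma)-E_yu(X_{\sigma'}).\tag{9}$$

**Proof of Theorem 3.** Under $\mathsf O(\ell,\lambda)$, the right side of (9) can be made at most $\ell\operatorname{osc}r+(1-\lambda)\operatorname{osc}u$. Taking the supremum over $x,y\in C$ gives $\lambda\operatorname{osc}u\le\ell\operatorname{osc}r$. So $\kappa\le\ell/\lambda$.

Conversely, let $\kappa<\infty$, fix $x,y\in C$, and write $D=D_{xy}$. By (7),

$$\rho:=\delta_x+D^+Q-D^+=\delta_y+D^-Q-D^-.$$

This measure has mass $1$, and it is nonnegative by Lemma 7. Let $q:C\to[0,1]$ be a density of $D^+$ with respect to $D^++\rho$. Writing $q\cdot\mu$ for the measure with density $q$ with respect to $\mu$, we have

$$D^+=q\cdot(\delta_x+D^+Q).$$

Start the chain at $x$. At each visit to $C$, including time $0$, continue with probability $q(X_n)$ and otherwise stop. Call this stopping time $\sigma$.

Let $\mu_k(A)$ be the expected number of visits, among the first $k$ visits to $C$, that lie in $A$ and occur strictly before $\sigma$. Then $\mu_0=0$ and $\mu_{k+1}=q\cdot(\delta_x+\mu_kQ)$. By induction $\mu_k\le D^+$, so $\mu:=\lim_k\mu_k\le D^+$. Therefore $E_xN_\sigma=\mu(C)\le\kappa$, and $\sigma<\infty$ almost surely.

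The law of $X_\sigma$ is

$$(1-q)\cdot(\delta_x+\mu Q)\le(1-q)\cdot(D^++\rho)=\rho.$$

Both sides are probability measures, so $X_\sigma\sim\rho$. The same construction from $y$, using $D^-$, gives $\sigma'$ with $E_yN_{\sigma'}\le\kappa$ and $X_{\sigma'}\sim\rho$. ∎

**Proof of Proposition 4.** By scaling, assume $\operatorname{osc}r\le1$. Put $H_t=e^{t(Q-I)}$. Since $\nu Q=\nu$ and $Q(x,A)\ge P(x,A)$ for $A\subset C$, every bounded $z$ satisfies

$$\frac d{dt}\operatorname{Var}_\nu(H_tz)=-\iint(H_tz(x)-H_tz(y))^2\,\nu(dx)Q(x,dy)\le-2\gamma\operatorname{Var}_\nu(H_tz).$$

Also $\operatorname{Var}_\nu z\le\frac14(\operatorname{osc}z)^2$. By Cauchy–Schwarz and $\mu_x\le M\nu$,

$$|\mu_xH_tz-\nu z|\le\tfrac12\sqrt M\,e^{-\gamma t}\operatorname{osc}z.$$

In particular $(\mu_x-\mu_y)H_tu\to0$. Since $u-H_tu=\int_0^tH_sr\,ds$ on $C$, we obtain

$$(\mu_x-\mu_y)u\le\int_0^\infty\min\{1,\sqrt Me^{-\gamma t}\}\,dt=\frac{1+\frac12\log M}\gamma=:L.$$

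Now (9) with $\sigma=\sigma'=m$ gives $\operatorname{osc}u\le m+\eta L+(1-\eta)\operatorname{osc}u$. Thus $\operatorname{osc}u\le m/\eta+L$. ∎

## 5. Proof of Theorem 1

**Construction.** Suppose $\mathsf L(|k|,V,\beta)$ holds for a function $k$. By Lemma 6, $QV\le V-\widehat{|k|}+\beta$ on $C$. Apply Lemma 7 to $D_{xy}$ and to $D_{yx}$, with $F=\widehat{|k|}-\beta$. Using (7), we get

$$|D_{xy}|\,\widehat{|k|}\le V(x)+V(y)+2\beta\kappa\qquad(x,y\in C).\tag{10}$$

Fix $o\in C$. Define $Gk(x)=D_{xo}\hat k$ for $x\in C$. This is measurable in $x$, being the pointwise limit of $u_r(x)-u_r(o)$ as $r$ runs through bounded truncations of $\hat k$. Extend it to $S$ by

$$Gk(x)=E_x\Big[\sum_{j<T}k(X_j)+Gk(X_T)\Big].\tag{11}$$

By (10) and Lemma 6(b) with $\sigma=T$, for which $N_T=0$, this is well defined and

$$|Gk|\le V+V(o)+2\beta\kappa\quad\text{on }S.\tag{12}$$

The function $Gk$ does not depend on the choice of $(V,\beta)$, and it is linear in $k$.

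**Proof of (a).** Choose $V,\beta$ with $\mathsf L(|h|,V,\beta)$. Put $g=Gh$, $h_n=h1_{\{V\le n\}}$ and $g_n=Gh_n$. By Lemma 6(a), $\mathsf L(|h_n|,V\wedge n,\beta)$ holds. Hence $h_n$, $\hat h_n$ and $g_n$ are bounded. By (11) and the Markov property,

$$h_n(x)+Pg_n(x)=E_x\Big[\sum_{j<T^+}h_n(X_j)+g_n(X_{T^+})\Big].$$

For $x\notin C$, the right side equals $g_n(x)$. For $x\in C$, it equals $\hat h_n(x)+Qg_n(x)$, which is $g_n(x)+\nu\hat h_n$ by Lemma 8. So

$$g_n-Pg_n=h_n-c_n1_C,\qquad c_n=\nu\hat h_n=\frac{\pi h_n}{\pi(C)}\longrightarrow0.$$

Let $E_xN_\sigma<\infty$. Since $g_n$ is bounded and $E_x\sum_{j<\sigma}|h(X_j)|<\infty$, optional stopping gives

$$g_n(x)=E_x\sum_{j<\sigma}h_n(X_j)-c_nE_xN_\sigma+E_xg_n(X_\sigma).\tag{13}$$

We have $\hat h_n\to\hat h$ pointwise and $|\hat h_n|\le\widehat{|h|}$. So (10) and dominated convergence give $g_n\to g$ on $C$.

By (12), all the $|g_n|$ are bounded by $V+V(o)+2\beta\kappa$. By Lemma 6(b), both $V(X_T)$ and $V(X_\sigma)$ are integrable. Dominated convergence in (11) therefore gives $g_n\to g$ on $S$. Dominated convergence in (13) then gives (2).

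For uniqueness, let $d$ be the difference of two functions satisfying (2). Then $d(x)=E_xd(X_\sigma)$ whenever $E_xN_\sigma<\infty$. Theorem 3 supplies, for any $x,y\in C$, such stopping times with the same terminal law. So $d$ is constant on $C$. Taking $\sigma=T$ shows that it is constant on $S$.

**Proof of (b).** By Lemma 6, on $C$ we have

$$Qv\le v-(\hat h-b),\qquad Qw\le w-(-\hat h-b').$$

Let $x,y\in C$. We have $D_{xo}-D_{yo}=D_{xy}$, and $\hat h$ is integrable against each of these measures by (10). Lemma 7 and (7) give

$$g(x)-g(y)=D_{xy}^+\hat h+D_{yx}^+(-\hat h)\le v(x)+b\kappa+w(y)+b'\kappa.$$

Thus $\sup_C(g-v)-\inf_C(g+w)\le\kappa(b+b')$.

For arbitrary $x,y\in S$, apply (2) and Lemma 6(b) with $\sigma=T$:

$$(g-v)(x)\le E_x(g-v)(X_T)\le\sup_C(g-v),$$

$$(g+w)(y)\ge E_y(g+w)(X_T)\ge\inf_C(g+w).$$

Subtracting gives (3).

**Proof of (c).** Let $r$ be bounded on $C$, and put $h=(r-\nu r)1_C$. Then $h$ is admissible and $\pi h=0$. The two drift conditions hold with

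$$v=w=0,\qquad b=\sup r-\nu r,\qquad b'=\nu r-\inf r.$$

The hypothesis gives a solution $g$ with $\operatorname{osc}g\le K\operatorname{osc}r$. It is bounded, so optional stopping at $T^+$ gives $g-Qg=r-\nu r$ on $C$.

If $Qr=r$, then $n(r-\nu r)=g-Q^ng$ is bounded in $n$, so $r$ is constant. Hence all bounded $Q$-harmonic functions are constant.

Now let $u$ be any bounded function on $C$, and take $r=u-Qu$. Then $u-g$ is bounded and $Q$-harmonic, hence constant. Therefore $\operatorname{osc}u\le K\operatorname{osc}(u-Qu)$. ∎

## 6. Proofs of Corollary 2 and Theorem 5

Assume (i) and (ii), and put $h=f-\pi f$. Lemma 6(a) gives

$$\pi f\le b_1\pi(C),\qquad 1\le b_2\pi(C).\tag{14}$$

The function $h$ is admissible because $|h|\le f+\pi f$. From (i) and $\pi f\ge(\pi f)1_C$, and from (ii) and $h\ge-\pi f$, we get

$$\mathsf L(h,\ v_1,\ b_1-\pi f)\qquad\text{and}\qquad\mathsf L(-h,\ (\pi f)v_2,\ (\pi f)b_2).\tag{15}$$

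**Proof of Corollary 2.** Theorem 1(b) and (15) give (4). By (14), the bracket in (4) is at most $b_1b_2$. By (4), $\sup(g-v_1)$ is finite. Choosing the additive constant so that this supremum is $0$ gives (5).

For the last assertion, put $p=\pi(C)$ and $h_0=1-p^{-1}1_C$. This function is admissible and has $\pi h_0=0$. Both $\mathsf L(h_0,v_2,b_2)$ and $\mathsf L(-h_0,0,1/p)$ hold. By (3), its canonical solution $z$ is bounded below. Normalize it by $\inf_Cz=0$. Then (2) gives $z(x)=E_x[T+z(X_T)]\ge0$. So (ii) holds with $(v_2,b_2)=(z,1/p)$.

Let $0\le r\le1$ on $C$, and take $f=r1_C$. Then (i) holds with $(v_1,b_1)=(0,1)$, and $\pi f=p\,\nu r$. Since

$$f-\pi f=(r-\nu r)1_C-(\pi f)h_0,$$

the canonical solution equals $u_r-(\pi f)z$ on $C$, up to a constant. If (4) holds with $K$ in place of $\kappa$, then

$$u_r(x)-u_r(y)\le z(x)+K(1+\nu r)\qquad(x,y\in C).$$

Replacing $r$ by $1-r$ gives

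$$u_r(y')-u_r(x)\le z(x)+K(2-\nu r)\qquad(x,y'\in C).$$

Add the two inequalities and take the infimum over $x\in C$. We get $\operatorname{osc}u_r\le3K$ for all such $r$, so $\kappa\le3K$. ∎

**Proof of Theorem 5.** The time $\tau$ of [5] can be generated as follows. Wait until the chain is in $C$, say at $y$, and run it for $m$ more steps, arriving at $y'$. Stop with probability

$$\lambda\,\frac{d\varphi}{dP^m(y,\cdot)}(y'),$$

and otherwise repeat. This gives the same joint law of $(X,\tau)$ as in [5]. Each coin is revealed at the end of its block, so $\tau$ is a stopping time in our sense.

Each attempt succeeds with conditional probability $\lambda$ and contributes at most $m$ to $N_\tau$. Hence $X_\tau\sim\varphi$ and $E_xN_\tau\le m/\lambda$. Theorem 3 gives $\kappa<\infty$, and (2) gives $g^*=g-\varphi g$. Lemma 6(b), applied to (15) with $\sigma=\tau$, gives (6).

By (ii) and Lemma 6(b), $E_x\tau<\infty$. Define the finite signed measure

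$$D(A)=E_x\sum_{j<\tau}1_A(X_j)-\pi(A)E_x\tau.$$

Then $g_f^*(x)=Df$. Optional stopping for bounded functions, together with $\pi P=\pi$, gives $D-DP=\delta_x-\varphi$. Apply Lemma 7 with $R=P$ and $F=f-b_11_C$. Since $f\ge0$,

$$g_f^*(x)\le D^+f\le v_1(x)+b_1D^+(C).$$

Here $D^+(C)=\sup_{A\subset C}D(A)=\theta(x)$. The choices $(f,v_1,b_1)=(1_A,0,1)$ with $A\subset C$ show that no smaller constant works. ∎

## 7. The size of the improvement

### 7.1 A gap that no choice of data in (1) can close

Let $n\ge2$ be even, $\varepsilon=1/(2n^3)$, and $S=\mathbb Z_n\times[0,1]^n$. A state consists of a clock and a window of $n$ recent inputs. The transition is

$$(t;\omega_1,\dots,\omega_n)\longmapsto(t+\xi;\omega_2,\dots,\omega_n,U).$$

Here $U$ is uniform on $[0,1]$. Independently, $\xi=0$ with probability $\varepsilon$ and $\xi=1$ otherwise. The uniform distribution $\pi$ is stationary. Also $P^n(x,\cdot)\ge c\pi$ for some $c>0$ and all $x$, so the chain is aperiodic and uniformly ergodic. Let $f=1\{0\le t<n/2\}$, so that $\pi f=\frac12$.

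**Proposition 9.** For this chain, (5) gives $\operatorname{osc}g\le2n$, and in fact $\operatorname{osc}g\ge n/4$. In contrast, every choice of $C,m,\lambda,\varphi,v_1,v_2,b_1,b_2$ satisfying (i)–(iii) has

$$\frac{b_1m}\lambda\ge\frac{n^2}2,\qquad\frac{b_1b_2m}\lambda\ge\frac{n^3}2.$$

*Proof.* For our bound take $C=S$, $v_1=v_2=0$ and $b_1=b_2=1$. Stop at the first time $\sigma\ge n$ at which the clock reads $0$. From any starting point, the window is then uniform, and

$$E_x\sigma\le n+\frac{n-1}{1-\varepsilon}\le2n.$$

Theorem 3 gives $\kappa\le2n$, and (5) gives $\operatorname{osc}g\le2n$.

Bounded solutions are unique up to a constant. So $g$ is the function of the clock determined by $(1-\varepsilon)(g(t)-g(t+1))=f(t)-\frac12$. Hence $g(0)-g(n/2)\ge n/4$.

Now take any data satisfying (i)–(iii). By (14), $\pi(C)>0$, $b_1\ge1/(2\pi(C))$ and $b_2\ge1/\pi(C)$. There are two cases.

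*Case 1: $C$ contains points $x,y$ with different clock values.* Let $A$ be the set of states whose clock is $m$ ahead of that of $x$. The probability of a pause in $m$ steps is at most $m\varepsilon$. Therefore

$$\lambda=\lambda\varphi(A)+\lambda\varphi(A^c)\le P^m(y,A)+P^m(x,A^c)\le2m\varepsilon.$$

So $m/\lambda\ge n^3$, and both inequalities follow.

*Case 2: all points of $C$ have the same clock value.* Then $\pi(C)\le1/n$, so $b_1\ge n/2$ and $b_2\ge n$. If $m<n$, the coordinate $\omega_n$ of $X_0$ is the coordinate $\omega_{n-m}$ of $X_m$. Then (iii) forces $\omega_n$ to be constant on $C$, which contradicts $\pi(C)>0$. So $m\ge n$, and both inequalities follow. ∎

### 7.2 The single-server queue

The example in [5, §4] is $X_{n+1}=(X_n+Z_n)^+$ with $f(x)=x$. The $Z_n$ are i.i.d., with $EZ_0=-\mu<0$ and $EZ_0^2=s^2<\infty$.

Put $a=s^2/\mu$, $C=[0,a]$ and $v_1(x)=x^2/\mu$. Then $Pv_1(x)\le v_1(x)-2x+a$. So (i) holds with $b_1=a$, and (ii) holds with $v_2=v_1/a$ and $b_2=2$.

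Lorden's inequality [10] states that a random walk with increments $Y$ of mean $\mu>0$ has mean overshoot at most $E[(Y^+)^2]/\mu$ over any nonnegative level. Apply it with $Y=-Z_0$. By Wald's identity, the queue started at $x$ reaches $0$ in mean time at most $(x+a)/\mu$.

Stopping both chains at $0$ in Theorem 3 gives $\kappa\le2a/\mu$. Then (5) yields

$$-\frac{x^2}\mu-\frac{4s^4}{\mu^3}\le g(x)\le\frac{x^2}\mu.$$

This uses only two moments of $Z_0$, whereas [5, §4] also assumes a continuous positive density.

For a numerical comparison, let $Z_0\sim N(-\mu,1)$ with $0<\mu\le1$. Then $\kappa\le4/\mu^2$. Consider a one-step minorization on this $C$, of the kind used in [5, §4]. Comparing $P(0,\cdot)$ and $P(a,\cdot)$ on the two sides of $a/2-\mu$ gives $\lambda\le2\Phi(-a/2)\le e^{-a^2/8}$, where $\Phi$ is the standard normal distribution function. Since $a\ge1/\mu$, the factor in (1) is

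$$1/\lambda\ge e^{1/(8\mu^2)}.$$

Unlike Proposition 9, this comparison concerns only this $C$ and $m=1$.
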